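\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Var}{\operatorname{Var}}

\title{A short proof of the approximating class central limit theorem\\
for empirical processes of dependent sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dehling, Durieu and Tusche proved a central limit theorem for the empirical
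process of a stationary sequence, indexed by a class of functions $\F$, from
hypotheses on the partial sums of a second class of functions that
approximates $\F$. We give a short proof of their theorem. The chain of
brackets is stopped at a level up to which all terms of the moment bound obey
one and the same estimate. This estimate controls the approximation error, and
it also yields the Gaussian limit as the sum of an absolutely convergent
series. No tightness criterion and no completeness theorem for spaces of
measures is needed.
\end{abstract}

\section{Introduction}

Consider a stationary sequence $(X_i)_{i\ge1}$ whose terms have law $\mu$. Its
empirical process assigns to a function $f$ the normalized sum
$U_n(f)=n^{-1/2}\sum_{i=1}^n(f(X_i)-\mu f)$. For independent real observations
and indicators of half-lines, the weak convergence of $U_n$ is Donsker's
theorem \cite{Don52}. Dudley \cite{Dud78} and Ossiander \cite{Oss87} treated
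general classes of sets and of functions under entropy conditions. The book of
van der Vaart and Wellner \cite{VW96} gives an account of this theory.

For dependent observations, moment inequalities often take over the role of
exponential bounds. Andrews and Pollard \cite{AP94} combined such an inequality
with bracketing and chaining for strongly mixing arrays. Their method was
developed by Ben Hariz \cite{BH05} and Mohr \cite{Moh17}; see Scholze and
Steland \cite{SS24} for sequential processes. These works establish asymptotic
equicontinuity, which gives weak convergence once the finite-dimensional
distributions on the index class are known to converge.

For Markov chains and dynamical systems, spectral methods provide limit
theorems on a Banach space $\B$ of regular functions; see Hennion and Herv\'e
\cite{HH01}. The index class $\F$, typically a class of indicators, need not
meet $\B$. Dehling, Durieu and Voln\'y \cite{DDV09} overcame this for real
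observations by approximating indicators with Lipschitz functions. Multivariate
versions are due to Dehling and Durieu \cite{DD11} and to Durieu and Tusche
\cite{DT14}. Dehling, Durieu and Tusche then obtained a theorem for general
index classes \cite[Theorem 2.1]{DDT14a}, and a sequential version under
multiple mixing \cite{DDT14b}.

The proof in \cite{DDT14a} has two substantial parts. The first is a chaining
argument for tail probabilities. It uses partitions of $\F$, a threshold for
each link, and a depth depending on the tolerance, and it ends with the
estimation of a multiple sum. The second part is an extension of Theorem 4.2 of
Billingsley \cite{Bil68} to non-measurable maps with no prescribed limit. It
relies on the completeness of the space of separable Borel laws in the bounded
Lipschitz metric.

The purpose of this note is to replace both parts by a single estimate,
Lemma~\ref{lem:level}. Two observations make this possible. First, each term of
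the assumed moment bound is a product of powers of two quantities. Both satisfy
the same bound at every level up to a certain depth, which depends only on $n$,
and at that depth the brackets are already narrow enough to end the chain.
Secondly, the Gaussian limit on $\B$ inherits the estimate by Fatou's lemma.
The limit on $\F$ can therefore be constructed directly, and the theorem
follows from the triangle inequality.

The individual tools are classical. Approximation by lower brackets from $\B$
is the idea of \cite{DDV09,DDT14a}. Bounding a maximum by a sum of moments is
Pisier's device \cite{Pis83}, and its use along a chain of brackets of finite
depth is that of Andrews and Pollard \cite{AP94}. Building a Gaussian process
as a uniformly convergent series goes back to L\'evy's construction of Brownian
motion; compare Dudley \cite{Dud67}. The final three-term comparison is the
argument behind Billingsley's theorem. What is offered here is the way these
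tools are combined. No result of \cite{DDT14a} is used.

Section~\ref{sec:main} contains the assumptions and the theorem, and
Section~\ref{sec:proof} the complete proof. The Appendix is independent of the
proof. It shows that a convention on the logarithm in the moment bound, needed
only when the parameter $a$ is below $-2$, cannot be omitted.

\section{Main result}\label{sec:main}

From now on, $(X_i)_{i\ge1}$ is a stationary sequence in a measurable space
$(\X,\A)$, with marginal law $\mu$. For a $\mu$-integrable real function $f$,
put $\mu f=\int f\,d\mu$ and
\[
U_n(f)=\frac1{\sqrt n}\sum_{i=1}^n\bigl(f(X_i)-\mu f\bigr).
\]
The norm of $L^s(\mu)$ is written $\|\cdot\|_s$. If $\F$ is a non-empty,
uniformly bounded class of measurable functions, the restriction of $U_n$ to
$\F$ is a possibly non-measurable map into $\ell^\infty(\F)$, whose supremum
norm we write $\|\cdot\|_\F$. It \emph{converges in distribution} to a Borel
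random element $W$ if
\begin{equation}\label{eq:conv}
\E^*\varphi(U_n)\longrightarrow\E\varphi(W)
\end{equation}
for every bounded continuous $\varphi:\ell^\infty(\F)\to\R$, where $\E^*$ is
outer expectation. By the portmanteau theorem \cite[Lemma 18.9]{vdV98}, it is
equivalent to require \eqref{eq:conv} for bounded Lipschitz $\varphi$ only.

Let $(\B,\|\cdot\|_\B)$ be a Banach space of $\mu$-integrable real functions on
$\X$. Fix $\G\subset\B$, $s\ge1$ and $a\in\R$, and put
\[
\Lambda(f)=\max\{1,\log(\|f\|_\B+1)\},\qquad f\in\B.
\]

\begin{assumption}[CLT on $\B$]\label{as:clt}
For each $f\in\B$, the sequence $U_n(f)$ converges in distribution to a
centred, possibly degenerate, normal law.
\end{assumption}

\begin{assumption}[Moment bound on $\G-\G$]\label{as:mom}
For each integer $p\ge1$ there is a constant $C_p$ such that, for all $n\ge1$
and all differences $h$ of two elements of $\G$,
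\begin{equation}\label{eq:mom}
\E\Biggl[\Biggl(\sum_{i=1}^n\bigl(h(X_i)-\mu h\bigr)\Biggr)^{2p}\Biggr]
\le C_p\sum_{i=1}^p n^i\,\|h\|_s^i\,\Lambda(h)^{2p+ai}.
\end{equation}
\end{assumption}

The size of $\F$ is measured by the bracketing numbers introduced in
\cite{DDT14a}.

\begin{definition}
For functions $l\le u$, the bracket $[l,u]$ is the set of functions $f$ with
$l\le f\le u$ everywhere on $\X$. It is an
\emph{$(\varepsilon,A,\G,L^s(\mu))$-bracket} if
\[
l,u\in\G,\qquad \|u-l\|_s\le\varepsilon,\qquad
\max\{\|l\|_\B,\|u\|_\B\}\le A.
\]
The least number of such brackets whose union contains $\F$ is denoted by
$N(\varepsilon,A,\F,\G,L^s(\mu))$.
\end{definition}

\begin{theorem}[Dehling, Durieu and Tusche]\label{thm:main}
Let Assumptions \ref{as:clt} and \ref{as:mom} hold, and let $\F$ be a uniformly
bounded class of measurable functions such that
\begin{equation}\label{eq:entropy}
\int_0^1\varepsilon^r\sup_{\varepsilon\le\delta\le1}
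N^2\bigl(\delta,\exp(C\delta^{-1/\gamma}),\F,\G,L^s(\mu)\bigr)\,d\varepsilon
<\infty
\end{equation}
for some $r>-1$, $\gamma>\max\{2+a,1\}$ and $C>0$. Then $U_n$ converges in
distribution in $\ell^\infty(\F)$ to a tight centred Gaussian process $W$.
\end{theorem}

\begin{remark}\label{rem}
(i) We use \eqref{eq:mom} for just one integer
$p>(r+1)\gamma/(\gamma-\max\{2+a,1\})$. Thus the refinement in
\cite[Remark 2.2(ii)]{DDT14a} is proved as well.

(ii) In \cite{DDT14a}, the bound \eqref{eq:mom} is written with
$\log(\|h\|_\B+1)$ in place of $\Lambda(h)$. For $a\ge-2$ all exponents $2p+ai$
are non-negative, so that version implies ours. For $a<-2$ it involves negative
powers of a logarithm that vanishes at $h=0$, and needs interpretation. The
proof in \cite{DDT14a} raises $a$ to $-1$, which amounts to treating the
logarithm as at least $1$, as we do. Without such a convention the statement is
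false for every $a<-2$; see the Appendix.
\end{remark}

\section{Proof of the main theorem}\label{sec:proof}

Put $\rho=\max\{2+a,1\}/\gamma\in(0,1)$, and fix an integer $p$ so large that
\[
\theta:=\frac{1-\rho}2-\frac{r+1}{2p}>0.
\]
This is the condition in Remark~\ref{rem}(i). The letter $c$ stands for
constants that do not depend on $n$, $k$, $q$ or the functions involved.

For $k\ge0$, let $N_k$ be the bracketing number in \eqref{eq:entropy} at
$\delta=2^{-k}$. The part of the integral over $(0,2^{-k})$ is at least
$N_k^2\,2^{-(r+1)k}/(r+1)$, so $N_k^2\le c\,2^{(r+1)k}$. Cover $\F$ by $N_k$
such brackets, and assign to each $f\in\F$ one of them that contains it, say
$[l_kf,u_kf]$. Define
\[
H_k=\{l_{k+1}f-l_kf:f\in\F\}\cup\{u_kf-l_kf:f\in\F\},\qquad
M_{n,k}=\max_{h\in H_k}|U_n(h)|.
\]
Then $\#H_k\le N_kN_{k+1}+N_k\le c\,2^{(r+1)k}$. Each $h\in H_k$ is a
difference of two elements of $\G$, both within $2^{-k}$ of some $f$ in
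$L^s(\mu)$, and both of $\B$-norm at most $\exp(C2^{(k+1)/\gamma})$. Hence
\begin{equation}\label{eq:sizes}
\|h\|_s\le2^{1-k},\qquad 1\le\Lambda(h)\le c\,2^{k/\gamma}.
\end{equation}

\begin{lemma}\label{lem:level}
If $n\ge2^{(1+\rho)k}$, then $\E M_{n,k}\le c\,2^{-\theta k}$.
\end{lemma}

\begin{proof}
Let $h\in H_k$. After division by $n^p$, the bound \eqref{eq:mom} reads
\[
\E\bigl[U_n(h)^{2p}\bigr]\le C_p\sum_{i=1}^p
\Bigl(\frac{\Lambda(h)^2}{n}\Bigr)^{p-i}
\Bigl(\|h\|_s\,\Lambda(h)^{2+a}\Bigr)^{i}.
\]
By \eqref{eq:sizes}, both $\Lambda(h)$ and $\Lambda(h)^{2+a}$ are at most
$c\,2^{\rho k}$. So each of the two quantities in parentheses is at most
$c\,2^{-(1-\rho)k}$, and
\[
(\E M_{n,k})^{2p}\le\sum_{h\in H_k}\E\bigl[U_n(h)^{2p}\bigr]
\le c\,2^{(r+1)k}\,2^{-p(1-\rho)k}=c\,2^{-2p\theta k}.\qedhere
\]
\end{proof}

We approximate $U_n$ by the process $U_n^{(q)}(f)=U_n(l_qf)$, $f\in\F$.

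\begin{proposition}\label{prop:limit}
There are Borel random elements $W,U^{(0)},U^{(1)},\dots$ of $\ell^\infty(\F)$,
with $W$ tight and centred Gaussian, such that for every $q$ the sequence
$U_n^{(q)}$ converges in distribution to $U^{(q)}$, and
$\E\|U^{(q)}-W\|_\F\le c\,2^{-\theta q}$.
\end{proposition}

\begin{proof}
Since $U_n$ is linear on $\B$, Assumption~\ref{as:clt} and the
Cram\'er--Wold device show that its finite-dimensional distributions on $\B$
converge to centred Gaussian laws. By Kolmogorov's extension theorem, these are
the marginals of a process $(Z(g))_{g\in\B}$. Put $U^{(q)}(f)=Z(l_qf)$.

The map $l_q$ has finitely many values $g_1,\dots,g_m$. Thus $U_n^{(q)}$ and
$U^{(q)}$ are the images of $(U_n(g_j))_{j\le m}$ and $(Z(g_j))_{j\le m}$ under
one linear map $\R^m\to\ell^\infty(\F)$. They are therefore measurable, and
$U_n^{(q)}$ converges in distribution to $U^{(q)}$. In the same way,
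$U_n^{(k+1)}-U_n^{(k)}$ converges in distribution to $U^{(k+1)}-U^{(k)}$. Its
norm is at most $M_{n,k}$, so Fatou's lemma and Lemma~\ref{lem:level} give
\[
\E\|U^{(k+1)}-U^{(k)}\|_\F\le\liminf_{n\to\infty}\E M_{n,k}
\le c\,2^{-\theta k}.
\]
Consequently the series $W=U^{(0)}+\sum_{k\ge0}(U^{(k+1)}-U^{(k)})$ converges
absolutely almost surely, and $\E\|U^{(q)}-W\|_\F\le c\,2^{-\theta q}$. The sum
lies in the closed span of countably many fixed finite-dimensional subspaces.
This span is complete and separable, so $W$ is Borel measurable and tight. Its
marginals are almost sure limits of centred Gaussian vectors, and hence are
centred Gaussian.
\end{proof}

\begin{proposition}\label{prop:approx}
If $n\ge2^{(1+\rho)q}$, then $\E^*\|U_n-U_n^{(q)}\|_\F\le c\,2^{-\theta q}$.
\end{proposition}

\begin{proof}
Let $K\ge q$ be the largest integer with $2^{(1+\rho)K}\le n$. Take $f\in\F$
and write $[l,u]=[l_Kf,u_Kf]$. From $0\le f-l\le u-l$ we get
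\[
-\sqrt n\,\mu(u-l)\le U_n(f-l)\le U_n(u-l)+\sqrt n\,\mu(u-l).
\]
As $\mu(u-l)\le\|u-l\|_s\le2^{-K}$, it follows that
$|U_n(f-l)|\le M_{n,K}+\sqrt n\,2^{-K}$. Moreover,
$l-l_qf=\sum_{k=q}^{K-1}(l_{k+1}f-l_kf)$. Therefore
\[
\|U_n-U_n^{(q)}\|_\F\le\sum_{k=q}^KM_{n,k}+\sqrt n\,2^{-K}.
\]
The sum on the right is measurable, and by Lemma~\ref{lem:level} its
expectation is at most $c\,2^{-\theta q}$. The maximality of $K$ gives
$\sqrt n\,2^{-K}\le2\cdot2^{-(1-\rho)K/2}\le2\cdot2^{-\theta q}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\varphi:\ell^\infty(\F)\to\R$ be bounded and $1$-Lipschitz. Then
$\varphi(U_n)$ differs from the measurable variable $\varphi(U_n^{(q)})$ by at
most $\|U_n-U_n^{(q)}\|_\F$, so
\[
|\E^*\varphi(U_n)-\E\varphi(W)|
\le\E^*\|U_n-U_n^{(q)}\|_\F
+|\E\varphi(U_n^{(q)})-\E\varphi(U^{(q)})|
+\E\|U^{(q)}-W\|_\F.
\]
By Propositions \ref{prop:limit} and \ref{prop:approx}, the upper limit of the
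right-hand side as $n\to\infty$ is at most $c\,2^{-\theta q}$. Since $q$ is
arbitrary, \eqref{eq:conv} holds for all bounded Lipschitz $\varphi$.
\end{proof}

\appendix
\section*{Appendix}

We justify the last sentence of Remark~\ref{rem}(ii). Let $a=-2-\eta$ with
$\eta>0$, and suppose that \eqref{eq:mom} is required for $h\ne0$ with
$\log(\|h\|_\B+1)$ in place of $\Lambda(h)$. The following example, whose norm
is deliberately artificial, satisfies all hypotheses with $s=1$ but not the
conclusion.

\medskip\noindent\emph{The process.}
Let $\X=\prod_{j\ge1}\Z/(2\cdot4^j)\Z$, let $\mu$ be the product of the uniform
laws, and put $X_i=X_0+(i,i,\dots)$, where $X_0$ has law $\mu$. Let
$\xi_j(x)=1$ if $x_j\in\{1,\dots,4^j\}$, and $\xi_j(x)=-1$ otherwise. The
sequences $(\xi_j(X_i))_{i\ge1}$ are centred and independent of each other, and
$|\sum_{i=1}^n\xi_j(X_i)|\le\min\{n,4^j\}$. Hence every function
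$g=t_0+\sum_{j\ge1}t_j\xi_j$ with $|t_j|\le2^{-j}$ for $j\ge1$ satisfies
\[
|U_n(g)|\le\sum_{j\ge1}\min\{2^{-j}\sqrt n,\;2^j/\sqrt n\}\le4.
\]
This applies to the functions
\[
f=\sum_{j\text{ even}}2^{-j}\xi_j,\qquad
g_k^\pm=\sum_{j\le k,\ j\text{ even}}2^{-j}\xi_j\pm2^{-k-1}(2+\xi_{k+1}),
\quad k=2,4,\dots
\]
Let $\F=\{f\}$, and let $\G$ be the set of all $g_k^\pm$. It is linearly
independent, and we have $g_k^-\le f\le g_k^+$ and
$\|g_k^+-g_k^-\|_1=2^{1-k}$.

\medskip\noindent\emph{The hypotheses.}
Let $\B$ consist of the functions $t_0+\sum_jt_j\xi_j$ with
$\sum_j4^j|t_j|<\infty$. Then $U_n(g)\to0$ for every $g\in\B$, which gives
Assumption~\ref{as:clt}. Both $\B$ and $\ell^1$ have Hamel dimension
$2^{\aleph_0}$. By extending bases, we obtain a linear bijection
$\Phi:\B\to\ell^1$ that sends the $g_k^\pm$ to distinct unit vectors multiplied
by $2^{-k/\eta}$. The norm $\|g\|_\B=\|\Phi g\|_{\ell^1}$ makes $\B$ a Banach
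space. All bracketing numbers in \eqref{eq:entropy} equal $1$, so that
condition holds.

Let $h$ be the difference of two distinct elements of $\G$, and let $k$ be the
smaller of their indices. Then $\|h\|_1\ge|\mu(h\xi_{k+1})|\ge2^{-k-1}$ and
$\log(\|h\|_\B+1)\le2\cdot2^{-k/\eta}$. The term $i=p$ of the moment bound is
thus
\[
n^p\,\|h\|_1^p\,\log^{-\eta p}(\|h\|_\B+1)\ge2^{-(1+\eta)p}\,n^p,
\]
while the left-hand side is at most $8^{2p}n^p$. So the moment bound holds for
every $p$.

\medskip\noindent\emph{Failure of the conclusion.}
Since $|U_n(f)|\le4$, a Gaussian limit would be constant, and $\Var U_n(f)$
would tend to $0$. Take $n=4^j$ with $j$ even. The centred variable
$2^{-j}U_n(\xi_j)=n^{-1}\sum_{i=1}^n\xi_j(X_i)$ is the average of a square wave
over half a period, with uniform phase. Its modulus is at least $1/2$ with
probability at least $1/2$. By independence, $\Var U_n(f)\ge1/8$ for all these
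$n$, a contradiction.

\end{document}
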